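\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\G{\mathcal{G}}
\def\Hh{\mathcal{H}}
\def\negl{\mathrm{negl}}
\def\re{\mathrm{Re}\,}
\def\ii{\mathrm{i}}

\begin{document}

\title{Ballistic Random Walks in Long-range Dependent Random Environment: the Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study ballistic random walks on $\mathbb Z^d$ in an environment which is a function of an i.i.d.\ field and whose dependence on that field beyond distance $D$ is of size $D^{-b}$. We prove that the invariance principle holds whenever $b>1/2$. It is quenched if $d\ge2$, the centering is deterministic and the covariance is non-degenerate. The disorder need not be small and no reversibility is assumed. The exponent $1/2$ is sharp. In particular, every uniformly elliptic non-nestling walk whose transition probabilities are a measurable function of the Gaussian free field is diffusive when $d\ge4$, and this is false when $d=3$.
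\end{abstract}

\section{Introduction}

Limit laws for transient random walks in an i.i.d.\ environment on $\mathbb Z$ go back to Kesten--Kozlov--Spitzer \cite{KKS}. Goldsheid \cite{G} proved the quenched Central Limit Theorem (CLT) for the position of such a walk, with a random centering. He also treated uniformly ergodic environments and pointed out that no proof was available for general ergodic ones. Behind this lies a question which makes sense in every dimension: how much dependence in the environment does the CLT for a transient walk tolerate?

For $d\ge2$ the explicit formulae used in \cite{G} are absent. In i.i.d.\ environments they are replaced by the regeneration times of Sznitman--Zerner \cite{SZ}. These give the annealed CLT under Sznitman's condition $(T)$ \cite{Sz}, and the quenched CLT of Berger--Zeitouni \cite{BZ} and Rassoul-Agha--Sepp\"al\"ainen \cite{RS}. By the recent papers \cite{O,RRSW}, $(T)$ holds for every directionally transient nearest neighbour walk in a uniformly elliptic i.i.d.\ environment.

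Much less is known for dependent environments. The closest results are those of Comets--Zeitouni \cite{CZ1,CZ2}, Rassoul-Agha \cite{RA} and Guerra \cite{Gu}. They give laws of large numbers and annealed CLTs under cone mixing or Dobrushin--Shlosman type conditions. Such conditions are not available for the Gaussian free field, in which a half-space and a distant cone remain correlated.

This work finds the critical rate of decay of the dependence. Theorem \ref{Th1} is the annealed invariance principle for dependence of size $D^{-b}$, $b>1/2$. Theorem \ref{Th2}, our main result, is its quenched version for $d\ge2$. Theorem \ref{Th3} verifies the assumptions for Gaussian fields, where $b>1/2$ corresponds to correlations $|x|^{-a}$ with $a>1$. Theorem \ref{Th4} shows that the CLT can fail when $b=1/2$.

Ballisticity is an assumption throughout (Condition $\mathbf{C3}$ below). It is automatic for non-nestling walks. We do not derive it from directional transience, and we prove nothing about walks of zero speed.

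\smallskip
The exponent $1/2$ arises as follows. Making the two sides of a hyperplane independent changes the environment at distance $D$ from it by $D^{-b}$. These changes need not be summable along the path, but the likelihood ratio only feels their squares. This is the square summability principle of Johansson--\"Oberg \cite{JO} for $g$-measures. The same exponent occurs in the classical CLT for functions of mixing sequences \cite{McL}. We also borrow the idea of forcing a run of steps from \cite{CZ1}, and the passage to a quenched CLT by means of two walks from Bolthausen--Sznitman \cite{BS}. Counting the meetings of two walks is the strategy of \cite{BZ,RS}. Here the walks are not independent even when far apart, so a different argument is needed to separate them.

\smallskip
We first describe the model and collect some elementary facts. The results are stated in Section 2 and proved in Section 3. The Appendix contains an estimate for likelihood ratios and the proof of non-degeneracy.

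\subsection{Description of the model.}

Let $\mathcal S\subset\mathbb Z^d$ be a finite set containing the $2d$ unit vectors. Fix $\kappa>0$ and let $\mathcal P_\kappa$ be the set of probability vectors $p$ on $\mathcal S$ with $\min_e p(e)\ge\kappa$. An environment is a family $\omega=(\omega_x)_{x\in\mathbb Z^d}$ of elements of $\mathcal P_\kappa$. The quenched law of the walk is given by
\[
Pr_\omega(X_{t+1}=x+e\mid X_t=x)=\omega_x(e).
\]
The walk starts from $0$ unless stated otherwise.

Let $\xi=(\xi_z)_{z\in\mathbb Z^d}$ be an i.i.d.\ field with values in a standard Borel space. We call it the \textit{noise}. Let $\zeta_x$ be i.i.d.\ standard Gaussian vectors in a Euclidean space, independent of $\xi$. We consider environments of the form
\begin{equation}\label{model}
\varphi_x=\Phi\big((\xi_{x+z})_{z\in\mathbb Z^d}\big),\qquad \sigma_x=\varphi_x+\zeta_x,\qquad \omega_x=\Psi(\varphi_x,\sigma_x),
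\end{equation}
where $\Phi$ and $\Psi$ are measurable. We call $\sigma_x$ the \textit{mark} of $x$. The basic case is $\omega_x=\varphi_x$, in which the marks play no role. They are included in order to cover discontinuous functions of Gaussian fields.

\subsection{Notations and assumptions.}

\noindent{\it 1. Expectations.} We write $P$ and $E$ for the annealed law and expectation, and $\mathcal E_\omega$ for the quenched expectation. Positive constants $c,C$ may change from line to line.

\smallskip\noindent{\it 2. Main assumptions.} \textbf{Condition $\mathbf C$} consists of three parts.
\begin{description}
\item[C1] $\Psi$ takes values in $\mathcal P_\kappa$ and is Lipschitz in its first argument, uniformly in the second.
\item[C2] There is $b>1/2$ such that for each integer $D\ge1$ some function $\Phi^D$ of $(\xi_z)_{|z|\le D}$ satisfies
\[
P\big(|\Phi-\Phi^D|>yD^{-b}\big)\le Ce^{-y^2/C},\qquad y>0 .
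\]
\item[C3] There are $l\ne0$ and $c_0>0$ such that $P(X_n\cdot l<c_0n)=O(n^{-A})$ for every $A$.
\end{description}
{\it Remark.} By Azuma's inequality, $\mathbf{C3}$ holds if the walk is \textit{non-nestling}, that is, if $\sum_e\omega_0(e)\,e\cdot l$ is bounded below by a positive constant. In i.i.d.\ environments with $d\ge2$ it follows from $(T)$, see \cite{Sz}.

\smallskip\noindent{\it 3. Hitting times.} Since the steps are bounded, $\mathbf{C3}$ survives a small change of $l$. So we take $l$ to be a primitive integer vector and call $\lambda(x)=x\cdot l$ the \textit{level} of $x$. Put $K=\max_{\mathcal S}|\lambda|$ and fix a unit vector $e_*\in\mathbb Z^d$ with $\lambda(e_*)\ge1$. Let
\[
T_s=\inf\{t:\lambda(X_t)\ge s\},\qquad Y_s=X_{T_s},\qquad Z_s=(Y_s,T_s)\in\mathbb Z^{d+1}.
\]
We often use two walks $X,X'$ which are independent given $\omega$ and start from arbitrary points with levels in $[0,K)$. Then $\Delta_s=Y_s-Y'_s$, and $\G_s$ is generated by the two paths up to $T_s$ and $T'_s$.

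\smallskip\noindent{\it 4. Negligible events.} Each estimate involves a large parameter $n$, and the levels and times in it are bounded by a fixed power of $n$. A quantity is \textit{negligible}, and is denoted by $\negl$, if it is $O(n^{-A})$ for every $A$, uniformly in levels, starting points and test functions. An event holds \textit{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

Polynomially many such events hold simultaneously w.o.p. By $\mathbf{C3}$, all moments of $T_s$ grow polynomially. Hence, by Markov's inequality, negligible events may w.o.p.\ be ignored in conditional moments of the $Z_s$. We use this without further comment.

Fix $\frac1{2b}<\gamma<\gamma'<1$ with $2\gamma'-\gamma>1$ and put
\[
R=\lfloor n^{1/4}\rfloor,\qquad \Lambda=\lceil(\log n)^\gamma\rceil,\qquad q=q_n=e^{-(\log n)^{\gamma'}}=n^{-o(1)} .
\]

\subsection{Preliminaries: typical paths, likelihood ratios.}

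In this subsection Condition $\mathbf C$ is assumed.

\begin{lemma}\label{typ}
(i) If a set of paths has negligible annealed probability, then w.o.p.\ none of the shifted paths $X_{t+\cdot}-X_t$ belongs to it.

(ii) W.o.p.\ the path is \emph{steady}: $\lambda(X_{t+t'})-\lambda(X_t)\ge c_0t'$ for all $t$ and all $t'\ge R^{1/2}$.

(iii) Let two noises, each distributed as $\xi$, agree on a slab or half-space of levels, and let $\varphi,\tilde\varphi$ be their fields. W.o.p., for all $x$ within polynomial distance of the starting points,
\[
|\varphi_x-\tilde\varphi_x|\le C(\Lambda/D)^b\quad\hbox{if $x$ lies $D\ge\Lambda$ levels inside that set.}
\]
\end{lemma}

Indeed, by the Markov property, the quenched probability of a shifted event is at most the sum of its quenched probabilities over polynomially many starting points. Stationarity gives (i), and (ii) follows from (i) and $\mathbf{C3}$. Since $2b\gamma>1$, w.o.p.\ $|\varphi_x-\varphi^D_x|\le(\Lambda/D)^b$, where $\varphi^D$ is the field defined by $\Phi^D$. This gives (iii).

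A steady path makes at most $C(D+R^{1/2})$ steps in any slab of $D$ levels. So along a stretch of a steady path which stays $R/2$ levels inside the set in (iii),
\begin{equation}\label{far}
\sum_t|\varphi_{X_t}-\tilde\varphi_{X_t}|^2\le C\Lambda^{2b}R^{1-2b}\le n^{-c}.
\end{equation}

Put $c_1=\frac12\min(c_0,1)$. We call a path \textit{regular} if $\lambda(X_t)-\lambda(X_0)\ge c_1t$ for all $t$. There is $p_0>0$ such that, for any starting points,
\begin{equation}\label{p0}
P(X\hbox{ and }X'\hbox{ are regular})\ge p_0 .
\end{equation}
To see this, choose $k$ such that $\inf_t(\lambda(X_t)-c_1t)\ge-k/2$ with probability at least $3/4$, and let both walks begin with $k$ steps $e_*$. This gives $p_0=\kappa^{2k}/2$. By $\mathbf{C3}$, the probability that regularity fails at some time after $n^c$ is negligible.

Given $\xi$, one or two walks can be generated step by step, in any order. To step from $x$, draw $\sigma_x$ from the normal law $N(\varphi_x,I)$ unless it has already been drawn, and then choose the step according to $\Psi(\varphi_x,\sigma_x)$. The steps and the marks drawn form the \textit{history}. A \textit{rule} $\psi$ assigns to the $t$-th step a vector $\psi_t$, determined by the noises and the earlier history, to be used in place of $\varphi_x$. The likelihood $L(\psi)$ of a history is the product of the corresponding normal densities and step probabilities.

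\begin{lemma}\label{lik}
Let a finite history be generated by a rule $\varphi$, let $\psi,\chi$ be rules, and let $0<V_1\le V_2$. The probability that
\[
\sum_t|\psi_t-\chi_t|^2\le V_1,\quad \sum_t|\psi_t-\varphi_t|^2\le V_2\quad\hbox{and}\quad
\Big|\log\frac{L(\psi)}{L(\chi)}\Big|>C\sqrt{V_1V_2}+y
\]
is at most $2\exp(-y^2/(CV_1))$.
\end{lemma}
The proof is in the Appendix. In particular, a change of rule which satisfies (\ref{far}) changes the likelihood by a factor $1+O(n^{-c})$, w.o.p.

\section{Main Results}

For $v\in\mathbb R^d$ put $X^{(n)}(t)=n^{-1/2}(X_{\lfloor nt\rfloor}-ntv)$, $t\ge0$.

\begin{theorem}\label{Th1}
Let $d\ge1$ and let Condition $\mathbf C$ hold. There are a vector $v$ with $v\cdot l>0$ and a positive definite matrix $\Sigma$ such that $X_n/n\to v$ almost surely and, under $P$, $X^{(n)}$ converges in law to the Brownian motion with covariance $\Sigma$.
\end{theorem}

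\begin{theorem}\label{Th2}
Let $d\ge2$ and let Condition $\mathbf C$ hold. Then for almost every environment $\omega$ the same convergence holds under $Pr_\omega$.
\end{theorem}
{\it Remark.} The restriction $d\ge2$ is necessary. For $d=1$ a random centering is needed even in i.i.d.\ environments \cite{G}.

\smallskip
The next two theorems show the scope of $\mathbf{C2}$.

\begin{theorem}\label{Th3}
The following $\mathcal P_\kappa$-valued environments satisfy $\mathbf{C1}$ and $\mathbf{C2}$. Hence Theorems \ref{Th1} and \ref{Th2} apply to them under $\mathbf{C3}$, and in particular when they are non-nestling.

(i) $\omega_x$ is a Lipschitz function of $g_x$, or a measurable function of $g_x+\varepsilon\zeta_x$ with $\varepsilon>0$. Here $g=k*\xi$ is a scalar or vector moving average of Gaussian white noise and $\sum_{|z|>D}|k(z)|^2\le CD^{-a}$ for some $a>1$.

(ii) $d\ge4$, $g$ is the Gaussian free field on $\mathbb Z^d$, and $\omega_x$ is a measurable function of $g_x$.
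\end{theorem}
{\it Remark.} For $1<a<d$ the kernel $(1+|z|)^{-(d+a)/2}$ is allowed in (i) and gives a covariance of order $|x|^{-a}$. So the correlations need not be summable over $\mathbb Z^d$.

\begin{theorem}\label{Th4}
There is a non-nestling environment on $\mathbb Z^3$, given by a smooth function of the Gaussian free field, which satisfies $\mathbf{C1}$ and the estimate in $\mathbf{C2}$ with $b=1/2$, and for which $(X_n-a_n)/\sqrt n$ is not tight under $P$ for any deterministic sequence $a_n$.
\end{theorem}

\section{Proofs}

Our substitute for regeneration is the following construction. Let $\xi'$ be an independent copy of $\xi$. Given a level $u$, let $\xi^-$ equal $\xi$ on levels $<u$ and $\xi'$ elsewhere. Let $\xi^+$ equal $\xi$ on levels $\ge u$ and $\xi'$ elsewhere. Then $\xi^-$ and $\xi^+$ are independent copies of $\xi$. Denote their fields by $\varphi^\pm$. Under the \textit{cut law} $P^u$ the walk is generated, up to a given final level, in three stages.
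\begin{description}
\item[I] Until $T_{u-\Lambda}$ it uses the rule $\varphi^-$.
\item[II] It makes steps $e_*$ until $T_{u+\Lambda}$. Marks are drawn with $\varphi$ as usual.
\item[III] From then on it uses the rule $\varphi^+$.
\end{description}
If there are two walks, both complete a stage before the next stage begins. We also allow the second walk to be stopped during stage I.

Let $G_u=G_u^-\cap G_u^+$, where $G_u^+$ says that the paths of stage III are regular, and $G_u^-$ says that
\begin{equation}\label{cost}
\sum_{\hbox{\scriptsize steps of stage I}}\Big(\frac{\Lambda}{u-\lambda(x)}\Big)^{2b}\le C_1\Lambda .
\end{equation}
Here $x$ is the site from which the step is made. On $G_u^+$, stage III uses no old marks. Therefore:
\begin{quote}
$(*)$ Under $P^u$, given $\xi^-$ and stage I, the joint law of $\xi^+$ and stage III, restricted to $G_u^+$, is that of the original model started afresh and restricted to regular paths.
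\end{quote}
Let $\Hh_s\supset\G_s$ be generated by the histories up to level $s$ and by $\xi$ on levels $<s+R$. Put $I_s=[s+2R,s+3R)\cap\mathbb Z$.

\begin{lemma}\label{cut}
If $C_1$ is large enough, the following holds.

(i) The density $L_u=dP^u/dP$ satisfies $P^u(G_u,\,L_u>1/q)=\negl$. Hence $EF\ge qE^u[F;G_u]-\negl$ for all $0\le F\le1$.

(ii) If $0\le f\le1$ is $\Hh_s$-measurable, then $R^{-1}\sum_{u\in I_s}E^u[f;G_u^-]\ge\frac12Ef-\negl$.
\end{lemma}

\noindent{\it Proof.} By Lemma \ref{typ}(iii) and $2b>1$, on $G_u$ the sum of $|\varphi^\pm-\varphi|^2$ over stages I and III is w.o.p.\ at most $C\Lambda$. Stage II contributes at most $\kappa^{-4\Lambda}$ to $L_u$. Apply Lemma \ref{lik} under $P^u$ with $V_1=V_2=C\Lambda$ and $y=\frac12(\log n)^{\gamma'}$. Since $2\gamma'-\gamma>1$, this gives (i).

The law of $\xi^-$ and stage I is the original one, so $E^u[f;G_u^-]=E[f;G_u^-]$. Sum the left side of (\ref{cost}) over $u\in I_s$. Each step contributes at most $C\Lambda$. A step made $D\ge R$ levels below $s$ contributes at most $R(\Lambda/D)^{2b}\le\Lambda(R/D)^{2b}$. For steady paths the total is thus at most $CR\Lambda$, and (\ref{cost}) holds for at least half of the $u$. $\Box$

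\smallskip
Repeated cutting gives the key lemma. Its proof uses only Lemmas \ref{typ}--\ref{cut} and is postponed to the end of this section.

\begin{lemma}\label{mem}
There is $c>0$ with the following property. Let $F,F'$ be functions on $\mathbb R^{d+1}$, bounded by $1$, with Lipschitz constants at most $n^{-1/3}$. Then w.o.p.
\begin{equation}\label{mem1}
\big|E[F(Z_{s+n}-Z_s)\mid\G_s]-EF(Z_n)\big|\le n^{-c},
\end{equation}
and, on the event $|\Delta_s|\ge n^2$,
\begin{equation}\label{mem2}
\big|E[F(Z_{s+n}-Z_s)F'(Z'_{s+n}-Z'_s)\mid\G_s]-EF(Z_n)\,EF'(Z_n)\big|\le n^{-c}.
\end{equation}
In the unconditional expectations the walk starts from $0$.
\end{lemma}

\smallskip\noindent{\bf Proof of Theorem \ref{Th1}.}

\noindent{\it Part 1: moments of the hitting times and positions.} We show that there is $w\in\mathbb R^{d+1}$ such that the increments $B_{s,j}=Z_{s+j}-Z_s-jw$ satisfy, for every $\varepsilon>0$,
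\begin{equation}\label{conc}
\max_{j\le n}|B_{s,j}|\le n^{1/2+\varepsilon}\quad\hbox{w.o.p.}
\end{equation}
By Lemma \ref{typ}(i) it is enough to consider $s=0$ and the walk from $0$. By steadiness, (\ref{conc}) holds with $\beta=1$ in place of $1/2$.

Suppose that it holds with some $\beta\in(1/2,1]$ and some $w$. With $c$ from Lemma \ref{mem}, put $j=\lceil n^{1/(1+c)}\rceil$ and $D=j^{\beta+\varepsilon}$. Cover $[0,n]$ by $k\le2j^c$ blocks of length $j$. Truncate the coordinates of each $B_{ij,j}$ at $\pm D$; w.o.p.\ this changes nothing. By (\ref{mem1}) at scale $j$, the conditional means of the truncated increments are w.o.p.\ $EB_{0,j}+O(Dj^{-c})$. With $w_n=EZ_j/j$, Azuma's inequality gives w.o.p.
\[
\max_{s\le n}|Z_s-sw_n|\le n^\varepsilon\sqrt k\,D\le n^{\beta'+3\varepsilon},\qquad \beta'=\frac{\beta+c/2}{1+c}<1 .
\]
It follows that $|w_n-w_{n'}|\le Cn^{\beta'-1+3\varepsilon}$ for $n\le n'\le2n$. So $w_n$ converges at this rate, and (\ref{conc}) holds with $\beta'$ and $w=\lim w_n$. The iterates of $\beta\mapsto\beta'$ tend to $1/2$, which proves (\ref{conc}).

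Put $M_1(n)=EB_{0,n}$ and $M_2(n)=E[B_{0,n}\otimes B_{0,n}]$ for the walk from $0$. Truncate at $n^{1/2+\varepsilon}$ and apply (\ref{mem1}) again. W.o.p.\ the first two conditional moments of $B_{s,n}$ are $M_1(n)+O(n^{1/2-c})$ and $M_2(n)+O(n^{1-c})$.

Thus $M_1(2n)=2M_1(n)+O(n^{1/2-c})$. Since $M_1(n)/n\to0$, we get $M_1(n)=O(n^{1/2-c})$. Next, $M_2(j+n)=M_2(j)+M_2(n)+O(n^{1-c})$ for $j\le n$. So $\lim_k2^{-k}M_2(2^kn)$ exists, differs from $M_2(n)$ by $O(n^{1-c})$, and is additive in $n$. Write it as $n\Gamma$. We obtain that w.o.p.
\begin{equation}\label{mom}
|E[B_{s,n}\mid\G_s]|\le n^{1/2-c},\qquad |E[B_{s,n}\otimes B_{s,n}\mid\G_s]-n\Gamma|\le n^{1-c}.
\end{equation}
In the same way (\ref{mem2}) gives, w.o.p.,
\begin{equation}\label{mom2}
|E[B_{s,n}\otimes B'_{s,n}\mid\G_s]|\le n^{1-c}\quad\hbox{if }|\Delta_s|\ge n^2 .
\end{equation}

\begin{lemma}\label{nondeg}
If $\theta\in\mathbb R^{d+1}$ is not a multiple of $(l,0)$, then $\theta\cdot\Gamma\theta>0$.
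\end{lemma}
This lemma is proved in the Appendix.

\smallskip\noindent{\it Part 2: the invariance principle for $Z$.} Let $W_N\in C[0,1]$ interpolate the values $W_N(s/N)=N^{-1/2}B_{0,s}$. Let $W$ be the Brownian motion with covariance $\Gamma$. We claim that for every bounded Lipschitz functional $F$
\begin{equation}\label{rate}
|EF(W_N)-EF(W)|\le C_FN^{-c}.
\end{equation}
Let $n$ be a power of $2$ of order $N^{1-a}$, and put $U_i=B_{in,n}$ for $0\le i\le N/n$. If $a>0$ is small, (\ref{conc}) and (\ref{mom}) imply
\begin{equation}\label{lind}
\sum_i\Big(\frac{E|E[U_i|\G_{in}]|}{N^{1/2}}+\frac{E|E[U_i\otimes U_i|\G_{in}]-n\Gamma|}{N}+\frac{E|U_i|^3}{N^{3/2}}\Big)\le N^{-c}.
\end{equation}
Choose $M\approx N^{a'}$ almost equally spaced block endpoints, where $a'<a$. Replacing $W_N$ or $W$ by its polygon through these points changes the expectation of $F$ by $O(M^{-1/2}N^\varepsilon)$. Now $F$ is a Lipschitz function of $O(M)$ coordinates. Mollify it at width $1/M$ in each coordinate. This changes it by $O(1/M)$, and its first three derivatives in directions of supremum norm one become $O(M^6)$.

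Replace the $U_i$ one at a time, starting from the last, by independent Gaussian vectors with covariance $n\Gamma$. By Taylor's formula and (\ref{lind}), the total error is $O(M^6N^{-c})$. For small $a'$ this proves (\ref{rate}).

\smallskip\noindent{\it Part 3: from hitting times to the position.} By scaling, the convergence in Part 2 holds on every bounded interval. Write $w=(\mu v,\mu)$. Then $\mu\ge1/K$ and $\mu\,v\cdot l=1$. Put $\Pi(x,t)=x-tv$, so that $Y_s-T_sv=\Pi B_{0,s}$. Define $s(t)$ by $T_{s(t)}\le t<T_{s(t)+1}$. By (\ref{conc}), steadiness and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{inv}
s(t)/t\to\mu^{-1},\qquad X_t-tv=\Pi B_{0,s(t)}+O(t^{1/8}),\qquad X_t/t\to v .
\end{equation}
A random change of time gives the invariance principle with $\Sigma=\mu^{-1}\Pi\Gamma\Pi^{\mathsf T}$. If $\eta\ne0$, then $\Pi^{\mathsf T}\eta=(\eta,-\eta\cdot v)$ is not a multiple of $(l,0)$, because $v\cdot l\neq0$. By Lemma \ref{nondeg}, $\Sigma$ is positive definite. $\Box$

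\medskip\noindent{\bf Proof of Theorem \ref{Th2}.}

\noindent{\it Part 1: the covariance of two walks.} Let $m\le n$ be powers of $2$, with $m$ at least a fixed power of $n$. Let $\nu$ be the number of $0\le i<n/m$ such that $|\Delta_{s+im}|<m^2$. For every $\varepsilon>0$, w.o.p.
\begin{equation}\label{cross}
|E[B_{s,n}\otimes B'_{s,n}\mid\G_s]|\le nm^{-c}+m^{1+\varepsilon}E[\nu\mid\G_s].
\end{equation}
To see this, halve $[s,s+n]$ repeatedly down to length $m$ and expand the product. There are $n/j$ terms in which the two walks cross different halves of an interval of length $2j$. Condition at its midpoint. By (\ref{conc}) and (\ref{mom}), each such term contributes at most $j^{1-c}$. In the remaining terms both walks cross the same block of length $m$. We use (\ref{mom2}) if they enter it at distance at least $m^2$, and (\ref{conc}) otherwise.

\smallskip\noindent{\it Part 2: separation of the walks.}

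\begin{lemma}\label{sep}
For large $n$ and all starting points with levels in $[0,K)$,
\[
P(X,X'\hbox{ are regular and }\Delta_s\ne0\hbox{ for all }R\le s\le n)\ge n^{-3/5}.
\]
\end{lemma}

\noindent{\it Proof.} For large $r$ let $\rho(s,r)$ be the first level $\ge s$ at which $|\Delta|\le r^{1/4}$ or $|\Delta|\ge r$. We first show that for every $\varepsilon>0$, w.o.p.\ in $r$,
\begin{equation}\label{exit}
\rho(s,r)\le s+r^{2+3\varepsilon}.
\end{equation}
Let $\tau$ be the trace of the spatial block of $\Gamma$. Since $d\ge2$, Lemma \ref{nondeg} gives $\tau>0$. Let $j$ be a power of $2$ with $3r^2\le j\tau<6r^2$, and let $m$ be a power of $2$ of order $r^{1/10}$.

Suppose that $P(\rho(s,r)\le s+j\mid\G_s)<r^{-\varepsilon}$. By (\ref{conc}), w.o.p.
\[
E[|\Delta_{s+j}-\Delta_s|^2\mid\G_s]\le4r^2+o(r^2).
\]
Also $E[\nu\mid\G_s]\le r^{-\varepsilon}j/m$. So by (\ref{mom}) and (\ref{cross}) the same expectation equals $2j\tau+o(j)$, which is a contradiction. Thus w.o.p.\ each successive block of $j$ levels gives a conditional chance of at least $r^{-\varepsilon}$ to exit. Taking $r^{2\varepsilon}$ blocks proves (\ref{exit}).

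Next let $r\le|\Delta_s|\le2r$. Put $r'=r^{1+a}$, $j=\lceil(r')^{2+a}\rceil$ and $\rho=\min(\rho(s,r'),s+j)$. W.o.p.\ $\rho=\rho(s,r')$ and, by steadiness, $|\Delta_\rho|\le2r'$. W.o.p.\ every increment of $\Delta$ over at most $j$ levels has conditional mean $O(j^{1/2-c})$: use (\ref{mom}) for lengths above $j^{1/4}$ and steadiness for shorter ones. Apply this to $[s,s+j]$ and to $[\rho,s+j]$. If $a\le1/10$ is small enough, we get
\[
E[\Delta_\rho\mid\G_s]=\Delta_s+O(j^{1/2-c})=\Delta_s+o(r).
\]
Since $(r')^{1/4}=o(r)$, it follows that w.o.p.
\begin{equation}\label{step}
P(|\Delta_\rho|\ge r'\mid\G_s)\ge r/(4r').
\end{equation}

Suppose now that the initial distance is $\frac32r_0$, where $r_0$ exceeds a large constant $r_*$. Put $r_{i+1}=r_i^{1+a}$, $\rho_0=\lceil r_0^{1/2}\rceil$ and $\rho_{i+1}=\rho(\rho_i,r_{i+1})$. Let $A_i$ be the event that up to level $\rho_i$ both paths are regular and $\Delta\ne0$, and that
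\[
r_i\le|\Delta_{\rho_i}|\le2r_i,\qquad r_i^{1/2}\le\rho_i\le r_i^3 .
\]
Regular paths move by $O(r_0^{1/2})$ before level $\rho_0$, so $P(A_0)\ge p_0$. A loss of regularity after level $r_i^{1/2}$ is negligible in $r_i$. Hence (\ref{exit}), (\ref{step}) and steadiness give
\[
P(A_{i+1})\ge\frac{r_i}{4r_{i+1}}P(A_i)-r_i^{-3}.
\]
If $r_*$ is large, induction gives $P(A_i)\ge p_08^{-i}r_0/r_i$.

Take the first $i$ with $r_i\ge n^{0.51}$. If $i\ge1$, then $r_i\le n^{0.561}$ and $i=O(\log\log n)$. On $A_i$, w.o.p.\ the paths stay regular and, by (\ref{conc}), $\Delta$ does not vanish during the next $n$ levels. So the required probability is at least $n^{-0.57}$, even with $0$ in place of $R$. If $i=0$, this follows directly from (\ref{p0}) and (\ref{conc}).

Finally let the initial distance be at most $\frac32r_*$. Choose a unit lattice vector $e'$ orthogonal to $e_*$ with $\lambda(e')\ge0$. Until a fixed large level is reached, let $X$ make steps $e_*$ and let $X'$ alternate $e_*$ and $e'$. This has quenched probability bounded below, both paths are regular, and they end more than $\frac32r_*$ apart. The Markov property and stationarity reduce the claim to the previous case. $\Box$

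\smallskip\noindent{\it Part 3: meetings are rare.} Start both walks from $0$. Let $A^*_s$ be the event that $\Delta_s=0$ and $\Delta_{s'}\ne0$ for all $s+5R\le s'\le n$. Cut both walks at $u\in I_s$. Lemma \ref{cut}, property $(*)$ and Lemma \ref{sep} give
\[
P(A^*_s)\ge\tfrac12qn^{-3/5}P(\Delta_s=0)-\negl .
\]
At most $5R$ of the events $A^*_s$, $s\le n$, can occur together. Therefore, for large $n$,
\[
\sum_{s\le n}P(\Delta_s=0)\le n^{9/10}.
\]
Given $\omega$, the points $Y_s$ and $Y'_s$ are i.i.d. By the Cauchy--Schwarz inequality, $P(\Delta_s=x)\le P(\Delta_s=0)$ for every $x$. Hence
\begin{equation}\label{close}
\sum_{s\le n}P(|\Delta_s|<m^2)\le Cm^{2d}n^{9/10}.
\end{equation}

\smallskip\noindent{\it Part 4: conclusion.} Return to Part 2 of the previous proof, and let $m$ be a power of $2$ of order $N^{1/(50d+50)}$. By (\ref{cross}) and (\ref{close}), the bound (\ref{lind}) holds for the vectors $(B_{in,n},B'_{in,n})$ with $\Gamma\oplus\Gamma$ in place of $\Gamma$. So (\ref{rate}) holds for the pair $(W_N,W'_N)$, and the limit is a pair of independent Brownian motions. Apply it to $F(W_N)F(W'_N)$ and to $F(W_N)$. We obtain
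\[
E\big(\mathcal E_\omega F(W_N)-EF(W)\big)^2\le C_FN^{-c}.
\]
This is summable along $N_i=i^k$ for a large integer $k$. Using a countable convergence determining family of functionals, we see that $W_{N_i}$ converges to $W$ under $Pr_\omega$ for almost every $\omega$.

For $N_{i-1}<N\le N_i$, the process $W_N$ is obtained from $W_{N_i}$ by rescaling space and time by factors which tend to $1$. So the whole sequence converges. Relations (\ref{inv}) hold $Pr_\omega$-a.s.\ for almost every $\omega$, and the theorem follows. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{Th3}.} In case (i) take $\varphi=g$, or $\varphi=g/\varepsilon$, and define $\Phi^D$ by truncating the kernel. The difference $\Phi-\Phi^D$ is Gaussian with variance $O(D^{-a})$. So $\mathbf{C2}$ holds with $b=a/2$, and $\mathbf{C1}$ is clear.

For (ii) we split off an i.i.d.\ component of the free field, a device also used in \cite{RoS}. The covariance of $g$ is the Green function $G$ of the simple random walk. Its Fourier transform is $\hat G=(1-\hat p)^{-1}$, where $1\pm\hat p(\vartheta)=\frac1{2d}\sum_j|1\pm e^{\ii\vartheta_j}|^2$. Hence
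\[
\hat G-\tfrac12=\tfrac12(1+\hat p)(1-\hat p)\hat G^2=\sum_{i,j}|\hat k_{ij}|^2,\qquad k_{ij}=(8d^2)^{-1/2}(1+S_i)(1-S_j)G,
\]
where $S_j$ is the shift in direction $j$. So $g$ has the law of $\sum_{i,j}k_{ij}*\xi^{ij}+\zeta/\sqrt2$ with independent white noises $\xi^{ij}$. The gradient of $G$ is $O(|z|^{1-d})$, see \cite[Section 4.3]{LL}. Thus we are in case (i) with $a=d-2$. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{Th4}.} Let $p$ be a strictly positive probability vector on the unit vectors of $\mathbb Z^3$, with non-zero mean. Put $h=3+\tanh$ and
\[
\omega_x(e)=p(e)/h(g_x)\ \hbox{ for }|e|=1,\qquad \omega_x(0)=1-1/h(g_x).
\]
This environment is uniformly elliptic and non-nestling. The previous proof gives $b=1/2$.

The successive distinct positions $y_0,y_1,\ldots$ of $X$ form a random walk with step law $p$, independent of $g$. The holding times are geometric with means in $[2,4]$. So the $k$-th jump occurs at time
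\[
U_k(g)+O_P(\sqrt k),\qquad U_k(g)=\sum_{i<k}h(g_{y_i}).
\]
Suppose that $(X_n-a_n)/\sqrt n$ is tight. Since $p$ has non-zero mean, the number of jumps by time $n$ is then $k+O_P(\sqrt n)$ for a deterministic $k=k(n)$ of order $n$. Consequently $(U_k(g)-n)/\sqrt k$ is tight.

Put $f(x)=(k\log k)^{-1/2}\sum_{j<k}G(x-y_j)$. Recall that $G(x)$ is of order $(1+|x|)^{-1}$. The squared Cameron--Martin norm of $f$ is $(k\log k)^{-1}\sum_{i,j<k}G(y_i-y_j)$. Its expectation is bounded, because $EG(y_i)\le C/(1+i)$. Hence the law of $(y,g+f)$ is contiguous to that of $(y,g)$, and $(U_k(g+f)-n)/\sqrt k$ is also tight.

But $|y_i-y_j|\le|i-j|$, so $f(y_i)\ge c\sqrt{(\log k)/k}$ for all $i<k$. With probability at least $3/4$, half of the values $|g_{y_i}|$ are below a fixed constant. On this event $U_k(g+f)-U_k(g)\ge c\sqrt{k\log k}$, a contradiction. $\Box$

\medskip\noindent{\bf Proof of Lemma \ref{mem}.} Put $J=\lceil q^{-2}\rceil$, $s_i=s+5iR$ and $\bar F=E[F(Z_n)\mid X\hbox{ is regular}]$. For (\ref{mem1}) stop $X'$ at level $s$ and put
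\[
H=F(Z_{s_J+n}-Z_{s_J})-\bar F .
\]
For (\ref{mem2}) run both walks and multiply this $H$ by $F'(Z'_{s_J+n}-Z'_{s_J})$. We shall prove that
\begin{equation}\label{goal}
|E[H;A]|\le n^{-c}P(A)+\negl
\end{equation}
uniformly in $A\in\G_s$, with $A\subset\{|\Delta_s|\ge n^2\}$ in the second case.

This is enough. It implies that w.o.p.\ $|E[H|\G_s]|\le2n^{-c}$ on the event in question. For steady paths, moving both ends of an interval of levels by $O(JR)$ changes $F$ by
\begin{equation}\label{shift}
O(JRn^{-1/3})=O(n^{-c}).
\end{equation}
So $s_J$ may be replaced by $s$. The case $s=0$ shows that $EF(Z_n)=\bar F+O(n^{-c})$, and (\ref{mem1}), (\ref{mem2}) follow.

\smallskip\noindent{\it Step 1: one cut.} Let $i<J$, $u\in I_{s_i}$, and let $0\le f\le1_A$ be $\Hh_{s_i}$-measurable. Then
\begin{equation}\label{one}
|E^u[fH;G_u]|\le n^{-c}Ef+\negl .
\end{equation}
Indeed, use $(*)$. By (\ref{shift}), the argument of $F$ may be replaced by the variable $Z_n$ of the fresh walk, and $E[F(Z_n)-\bar F;X\hbox{ is regular}]=0$. This settles the first case.

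In the second case the two fresh walks w.o.p.\ start at distance at least $n^2/2$ and make $O(n)$ steps. Replace their field by $\varphi^D$ with $D=\lceil n^{3/2}\rceil$. By Lemma \ref{lik} this changes their joint and individual laws by $O(n^{-c})$ in total variation. It also makes them independent, and (\ref{one}) follows as before.

\smallskip\noindent{\it Step 2: a cut is decided locally.} Put
\[
d_i=R^{-1}\sum_{u\in I_{s_i}}\min(1,qL_u)1_{G_u}.
\]
By Lemma \ref{cut}(i), $E[d_iQ]=qR^{-1}\sum_uE^u[Q;G_u]+\negl$ for bounded $Q$. So (\ref{one}), Lemma \ref{cut}(ii), $(*)$ and (\ref{p0}) give
\begin{equation}\label{di}
|E[fd_iH]|\le n^{-c}Ef+\negl,\qquad E[fd_i]\ge\tfrac12p_0q\,Ef-\negl .
\end{equation}
Let $\hat\xi$ be $\xi$ resampled on levels $\ge s_{i+1}+R$. Define $\hat d_i$ by the same formula as $d_i$, but evaluate the likelihoods with $\hat\xi$ and use the histories only up to level $s_{i+1}$. We claim that w.o.p.\ under $P$
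\begin{equation}\label{hat}
|d_i-\hat d_i|\le n^{-c}d_i .
\end{equation}
For steady paths $G_u$ is decided by level $s_{i+1}$. Consider histories in $G_u$ which follow stage II, since the others contribute zero to both sums. There are three changes in $L_u$:
\begin{itemize}
\item the ratio of the likelihoods of $\varphi^+$ and $\varphi$ after level $s_{i+1}$ is dropped;
\item $\varphi$ is replaced by $\hat\varphi$ before that level;
\item $\varphi^+$ is replaced by $\hat\varphi^+$ before that level.
\end{itemize}
Each change satisfies (\ref{far}). By Lemma \ref{lik} with $V_1=n^{-c}$ and $V_2=C\Lambda$, each multiplies $L_u$ by $1+O(n^{-c})$ w.o.p. For the $O(\Lambda)$ factors from stage II the same is true by $\mathbf{C1}$. This proves (\ref{hat}).

\smallskip\noindent{\it Step 3: iteration.} Let $\bar d_i\in[0,1]$ be the average of $\hat d_i$ over $\xi'$ and the resampled noise. It is $\Hh_{s_{i+1}}$-measurable. Put $f_0=1_A$ and $f_{i+1}=f_i(1-\bar d_i)$. Then $f_i$ is $\Hh_{s_i}$-measurable, and (\ref{di}), (\ref{hat}) give
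\[
|E[(f_i-f_{i+1})H]|\le Cn^{-c}P(A)+\negl,\qquad Ef_{i+1}\le(1-\tfrac14p_0q)Ef_i+\negl .
\]
The second bound shows that $Ef_J$ is negligible. Sum the first over $i<J$. Since $J=n^{o(1)}$, we get (\ref{goal}). $\Box$

\section{Appendix}

\subsection{Proof of Lemma \ref{lik}.}

Put $\delta_t=|\psi_t-\chi_t|$ and $\delta'_t=|\psi_t-\varphi_t|$. If a mark $\sigma$ is drawn at step $t$, it contributes
\[
(\psi_t-\chi_t)\cdot(\sigma-\varphi_t)+(\psi_t-\chi_t)\cdot\big(\varphi_t-\tfrac12(\psi_t+\chi_t)\big)
\]
to the logarithm of the ratio. The first term is a centred Gaussian variable with variance $\delta_t^2$. The second is predictable and is $O(\delta_t(\delta_t+\delta'_t))$.

The step itself contributes $\log(p_\psi(e)/p_\chi(e))$, where $p_\psi=\Psi(\psi_t,\sigma)$. By $\mathbf{C1}$ this is $O(\delta_t)$. Its mean under $p_\psi$ is a relative entropy and is $O(\delta_t^2)$. So its mean under $p_\varphi$ is $O(\delta_t(\delta_t+\delta'_t))$.

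Hence the whole increment $\ell_t$ satisfies, for all real $\alpha$,
\[
E[e^{\alpha\ell_t}\mid\hbox{past}]\le\exp\big(C|\alpha|\delta_t(\delta_t+\delta'_t)+C\alpha^2\delta_t^2\big).
\]
On the event in the lemma, $\sum_t\delta_t(\delta_t+\delta'_t)\le2\sqrt{V_1V_2}$. Apply Markov's inequality to the corresponding exponential supermartingale and optimize over $\alpha$. $\Box$

\subsection{Proof of Lemma \ref{nondeg}.}

Define the \textit{view} $V_s$ at scale $n$ to consist of the overshoot $\lambda(Y_s)-s$, the noise on levels in $[s-R,s+R)$, and the marks drawn before $T_s$ on levels $\ge s-R$. Sites are recorded relative to $Y_s$. The view is $\Hh_s$-measurable. For a complex function $h$ with $|h|\le1$ put
\[
Q_{s,n}(t,h)=1-\re\big(h(V_s,V_{s+n})e^{\ii t\theta\cdot B_{s,n}}\big)\in[0,2],
\]
\[
g_n(t)=\inf_{n\le s\le3n}\ \inf_h\ E[Q_{s,n}(t,h);X\hbox{ is regular}].
\]
Up to a negligible error, regularity may be replaced here by the event $A\in\G_s$ that $X$ is regular until $T_s$.

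\smallskip\noindent{\it The initial bound.} There is a finite path with displacement $z$ and duration $z_0$ such that $\lambda(z)=0$ and $\theta\cdot(z,z_0)\ne0$. If the last coordinate of $\theta$ is non-zero, take the steps $e_*,-e_*$. Otherwise the spatial part of $\theta$ is not parallel to $l$, and a suitable $z$ exists. Put $t_0=\pi/\theta\cdot(z,z_0)$.

Cut at $u\in I_s$, once as before and once with this path inserted in the middle of stage II. Lemma \ref{cut} holds for both versions. By $(*)$, on $G_u$ they give the same joint law to $1_A$, $V_s$, $V_{s+n}$ and $B_{s,n}$, except that $B_{s,n}$ is shifted by $(z,z_0)$. At $t=t_0$ this shift reverses the sign of the exponential. Averaging the two versions gives
\begin{equation}\label{base}
g_n(t_0)\ge\tfrac12p_0^2q_n-\negl .
\end{equation}

\smallskip\noindent{\it The recursion.} Let $N=\lfloor n^a\rfloor$ with small $a>0$, and let $k=N^2$. We claim that for large $n$ and all $t$
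\begin{equation}\label{rec}
g_{kn}(t/N)\ge\tfrac18p_0q_n\,g_n(t)-n^{-c}.
\end{equation}
Fix $s\in[kn,3kn]$ and put $u_i=s+in$. Split the path at levels $u_1,\ldots,u_{k-1}$ into pieces numbered $0,\ldots,k-1$. Modify the process as follows. Piece $i$ uses a noise which equals $\xi$ on levels in $[u_i-R,u_{i+1}+R)$ and is sampled independently elsewhere. It also forgets the marks below $u_i-R$. For the first piece the lower limit is $-\infty$, and for the last piece the upper limit is $+\infty$. By steadiness, (\ref{far}) and Lemma \ref{lik}, the joint law of $\xi$ and the history changes by $O(n^{-c})$ in total variation if $a$ is small.

In the modified process, the future seen from $Y_{u_i}$ depends on $\Hh_{u_i}$ only through $V_{u_i}$. Condition on $1_A$, on $V_{u_1},\ldots,V_{u_{k-1}}$, and on the two views at scale $kn$ from levels $u_0$ and $u_k$. These last two views belong to the first and the last piece. So the increments $B_{u_i,n}$ become independent. For $1\le i\le k-2$ the conditional characteristic function $\phi_i$ of $\theta\cdot B_{u_i,n}$ depends only on $V_{u_i}$ and $V_{u_{i+1}}$.

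The inequality $1-\cos Nx\le N^2(1-\cos x)$ implies $1-|\phi_i(t)|\le k(1-|\phi_i(t/N)|)$. Therefore the conditional expectation of $Q_{s,kn}(t/N,h)$ is at least
\begin{equation}\label{prod}
1-\prod_{i=2}^{k-2}|\phi_i(t/N)|\ge\frac1{2k}\sum_{i=2}^{k-2}\big(1-|\phi_i(t)|\big).
\end{equation}
Let $h_i$ be the conjugate phase of $\phi_i(t)$. Then $E[1-|\phi_i(t)|;A]=E[Q_{u_i,n}(t,h_i);A]$. Return to the true process, at a cost of $O(n^{-c})$, and cut at $u\in I_{u_i-2n}$. Stage III starts between $n$ and $3n$ levels below $u_i$. So Lemma \ref{cut} and $(*)$ give
\[
E[Q_{u_i,n}(t,h_i);A]\ge\tfrac12p_0q_n\,g_n(t)-\negl .
\]
Together with (\ref{prod}) this proves (\ref{rec}).

\smallskip\noindent{\it Conclusion.} Start from a large $n_0$ and put $N_i=\lfloor n_i^a\rfloor$, $n_{i+1}=N_i^2n_i$, $t_{i+1}=t_i/N_i$. Since $\log n_i$ grows geometrically, $\prod_{j\le i}(p_0q_{n_j}/16)\ge\exp(-C(\log n_i)^{\gamma'})$. This is much larger than $n_i^{-c}$. So (\ref{base}) and (\ref{rec}) give by induction
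\[
g_{n_i}(t_i)\ge n_i^{-o(1)} .
\]
On the other hand, taking $h=1$ and using (\ref{mom}),
\[
g_{n_i}(t_i)\le t_i^2n_i\big(\theta\cdot\Gamma\theta+Cn_i^{-c}\big)=t_0^2n_0\big(\theta\cdot\Gamma\theta+Cn_i^{-c}\big).
\]
Hence $\theta\cdot\Gamma\theta>0$. $\Box$

\end{document}
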